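\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The exact number of terms in Slater-type transformations]
{The exact number of terms in Slater-type transformations
for multilateral basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} Primary 33D67;
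Secondary 33D15, 39A13.\\\indent
{\em Keywords and phrases:} multilateral basic hypergeometric series,
Slater's transformations, Chu--Gasper--Karlsson--Minton-type
transformations, Jackson integrals, root systems, theta functions.}

\begin{abstract}
We consider Slater's transformations, and Schlosser's extensions of them of
Chu--Gasper--Karlsson--Minton-type, for sums over a lattice of any rank,
with factors attached to arbitrary linear forms and with any finite
symmetry group. All root systems are included. We determine the least
possible number of terms for all nonzero values of the parameters, by
identifying the span of the series with a space of theta functions subject
to explicit vanishing conditions. Away from the possible poles in the
argument, the dimension of the full span is a finite sum of local
multiplicities, and all linear relations among the series come from
telescoping. In one variable, Karlsson--Minton pairs then account for every
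reduction in the number of terms. In several variables there are further
reductions, which we work out for a double series and for Jackson integrals
of Selberg type.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's $_1\psi_1$ sum and Bailey's $_6\psi_6$ sum are the first members
of two families of identities due to Slater~\cite{slater}
(cf.~\cite[Ch.~5]{GR}). The first family expands an $_r\psi_r$ series in
$r$ series of the same kind. The second expands a very-well-poised
$_{2r}\psi_{2r}$ series in $r-2$ terms. Schlosser~\cite{S} derived them by
series manipulations and analytic continuation. Extending work of
Chu~\cite{chu}, he also proved that the number of terms does not grow when
one adds {\em Karlsson--Minton pairs}, that is, an upper and a lower
parameter with quotient in $\{1,q,q^2,\dots\}$
\cite[Props.~8.1, 8.4 and 8.5]{S}. He pointed out that analogues of
Slater's formulae on root systems were lacking.

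Several have been found since. Multilateral identities of
Karlsson--Minton-type on $A_n$ and $C_n$ were given by
Schlosser~\cite{S2} and Rosengren~\cite{R1,R2}. Ito~\cite{ito} extended the
very-well-poised transformation to $C_n$. Ito and Noumi~\cite{IN1,IN2}
treated Jackson integrals of Selberg type on $BC_n$ and $A_n$, with
arbitrary symmetric polynomial factors. Their determinant formulae, like the
earlier one of Tarasov and Varchenko~\cite{TV} in type $A$, show that the
number of terms is minimal for generic parameters. General configurations of
linear forms go back to Aomoto~\cite{A1}, who counted the asymptotic
solutions in the generic case, and the associated cohomology was studied by
Sabbah~\cite{sabbah}.

Karlsson--Minton pairs, however, are exactly a failure of genericity. This
suggests the following question. Given any multilateral series, with any
values of its parameters, what is the shortest Slater-type transformation
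that survives the insertion of Karlsson--Minton factors?

In this article we answer this question. After multiplication by a standard
infinite product, the terms of the series are holomorphic functions. They
generate an ideal $\cI$, which is locally generated by products of linear
forms. We show that the series span {\em all} the theta functions of the
appropriate multiplier lying in $\cI$, whatever the upper and lower
parameters are, provided the argument avoids the possible poles. At these
exceptional arguments, the convergent series span precisely those theta
functions in $\cI$ which persist when the argument is moved.

Notation is fixed in Section~\ref{sec2}. The main theorem and the resulting
transformation are stated in Section~\ref{sec3}. In Section~\ref{sec4} we
treat nonexceptional arguments, using only elementary function theory and
two theorems of Cartan. The exceptional arguments require sheaf cohomology
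and occupy Section~\ref{sec5}. In Section~\ref{sec6} we specialize to root
systems. Finally, in Section~\ref{sec7}, we compute the number of terms in
several degenerate cases. For example, Ito and Noumi's $A_n$ transformation
has $\binom{n+s-1}{n}$ terms, but when their parameter $t$ satisfies
$t^d=q^e$, with $d\ge2$ minimal and $e\ge1$, the least possible number is the
coefficient of $u^n$ in $(1+u+\dots+u^{d-1})^s$.

That regularized sums are theta functions, so that a transformation follows
by interpolation, is well known; see \cite{A2,IS,IN1}. What appears to be new
is the converse, for all parameters. Our asymptotic argument adapts Aomoto's
stable cycles~\cite{A1}. The filtration in Section~\ref{sec4} is similar in
spirit to the Kirwan--Ness stratification and to Okounkov's construction of
stable envelopes~\cite{O}. Section~\ref{sec5} is modelled on Deligne's
comparison theorem for regular connections~\cite{D}. We do not evaluate
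Wronskian determinants as in \cite{IN1,IN2,TV}, and in general our
coefficients are quotients of determinants of theta functions.

\section{Background and notation}\label{sec2}

We fix $0<|q|<1$ and a square root $q^{1/2}$. The notation for $q$-shifted
factorials is that of \cite{GR}. The function $\theta(u)=(u,q/u;q)_\infty$
satisfies $\theta(uq^k)=(-u)^{-k}q^{-\binom k2}\theta(u)$.

Let $L$ be a lattice of rank $n\ge1$, with dual $P$, and put
$T=\operatorname{Hom}(P,\C^*)$ and $\hat T=\operatorname{Hom}(L,\C^*)$. In
coordinates, $x^\mu=\prod x_i^{\mu_i}$, $xq^\nu=(x_iq^{\nu_i})_i$ and
$\mu(\nu)=\sum\mu_i\nu_i$. We write $\C[T]$ for the ring of Laurent
polynomials. Fix nonzero $\beta_1,\dots,\beta_r\in P$ which span
$P\otimes\R$, {\em parameters} $a_j,b_j\in\C^*$, and an {\em argument}
$z\in\hat T$. Our series are
\begin{equation}\label{series}
\Psi(\varphi;x)=\sum_{\nu\in L}\varphi(xq^\nu)\,t_\nu(x),\qquad
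t_\nu(x)=z^\nu\prod_{j=1}^r
\frac{(a_jx^{\beta_j};q)_{\beta_j(\nu)}}{(b_jx^{\beta_j};q)_{\beta_j(\nu)}}.
\end{equation}
We call $\varphi$ an {\em insertion}. Up to a factor independent of $\nu$,
the insertion $(hx^\mu;q)_m$ contributes the Karlsson--Minton quotient
$(hq^mx^\mu;q)_{\mu(\nu)}/(hx^\mu;q)_{\mu(\nu)}$. Such insertions span
$\C[T]$. To allow shifts of the summation index, we admit all $\varphi$ in
\[
\cM=\sum_{\nu\in L}\C[T]\,t_\nu .
\]
This space is independent of $z$, and $L$ acts on it by
$(\tau_\nu\varphi)(x)=t_\nu(x)\varphi(xq^\nu)$.

List the $2r$ pairs $(\beta_j,b_j)$ and $(-\beta_j,q/a_j)$ as
$(\chi_i,c_i)$, and put
\begin{gather*}
G(x)=\prod_{i=1}^{2r}(c_ix^{\chi_i};q)_\infty,\qquad
B\nu=\sum_{j=1}^r\beta_j(\nu)\beta_j,\qquad
\zeta^\nu=z^\nu\prod_{j=1}^r(-a_jq^{-1/2})^{\beta_j(\nu)},\\
(S_\nu f)(x)=\zeta^\nu x^{B\nu}q^{(B\nu)(\nu)/2}f(xq^\nu).
\end{gather*}
The $S_\nu$ form an action of $L$. By the quasi-periodicity of $\theta$ we
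have $G_\nu:=S_\nu G=t_\nu G$. Hence the {\em regularized series}
\[
F(\varphi)=G\cdot\Psi(\varphi;\cdot)=\sum_{\nu\in L}S_\nu(\varphi G)
\]
has holomorphic terms. Let $\Theta=\Theta_z$ be the space of holomorphic
functions on $T$ fixed by all $S_\nu$. Comparison of Laurent coefficients
shows that it has the basis $\vartheta_\mu=\sum_\nu S_\nu x^\mu$, with $\mu$
running through representatives of $P/BL$. Thus $\dim\Theta=\det B$.

The hyperplanes $\beta_j=0$ divide $L\otimes\R$ into relatively open cones,
called {\em faces}. An {\em edge} is the primitive lattice vector of a
one-dimensional face. Every closed face is generated by edges. Put
\[
\omega_\nu=z^\nu\prod_{\beta_j(\nu)<0}(a_j/b_j)^{\beta_j(\nu)}
=\zeta^\nu\prod_{\chi_i(\nu)<0}(-c_iq^{-1/2})^{-\chi_i(\nu)}.
\]
We call $z$ {\em nonresonant} if $\omega_\rho\notin q^\Z$ for all edges
$\rho$. For a Laurent polynomial let $\ord_\nu$ be the least value of
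$\mu(\nu)$ among its monomials $x^\mu$, and extend this valuation to rational
functions. We call $\varphi\in\cM$ {\em summable} if $\varphi=0$ or
$|\omega_\rho q^{\ord_\rho\varphi}|<1$ for all edges $\rho$. The summable
insertions form an $L$-stable space $\cM^{\rm s}$. For an $_r\psi_r$ series,
summability of $\varphi=1$ is the usual condition
$|b_1\cdots b_r/a_1\cdots a_r|<|z|<1$.

\begin{Lemma}\label{conv}
{\rm(a)} If $\varphi\ne0$ is summable, then
$|\omega_\nu q^{\ord_\nu\varphi}|<1$ for all $\nu\ne0$, and $F(\varphi)$
converges absolutely and locally uniformly in $(x,z)$.

{\rm(b)} If $z$ is nonresonant and $\varphi\in\cM$, there is a finite linear
combination $\pi$ of the $\tau_\nu$, with coefficients adding up to $1$, such
that $\pi\varphi$ is summable.
\end{Lemma}

\begin{proof}
With $u=x^{\beta_j}$ and $k=\beta_j(\nu)$, the $j$-th factor of
$z^{-\nu}G_\nu$ is
\[
\begin{cases}
(a_ju;q)_k\,(b_juq^k,q/a_ju;q)_\infty,&k\ge0,\\
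(a_j/b_j)^k\,(q/b_ju;q)_{-k}\,(b_ju,q^{1-k}/a_ju;q)_\infty,&k<0.
\end{cases}
\]
So $|G_\nu|\le C|\omega_\nu|$ on compact sets. Let $G^{[m]}$ be $G$ with
every $c_i$ replaced by $c_iq^m$. With $\zeta$ fixed, this replacement
multiplies $\omega_\nu$ by $q^{m\sum_j|\beta_j(\nu)|}$, and the exponent
equals $\ord_\nu(G^{[m]}/G)$. Therefore, on compact sets,
\begin{equation}\label{est}
|S_\nu(\gamma G)|\le C\,|\omega_\nu q^{\ord_\nu\gamma}|
\qquad\text{for }\gamma=x^\mu G^{[m]}/G.
\end{equation}
The function $\log|\omega_\nu q^{\ord_\nu\gamma}|$ is linear on each closed
face. For large $m$, a given $\varphi\in\cM$ is a Laurent polynomial times
$G^{[m]}/G$. It is thus a finite combination of such $\gamma$, and
$\ord_\nu\varphi$ is the least of their orders. This proves (a).

For (b), note that $\ord_{\nu'}t_\nu=0$ for all $\nu,\nu'$, and that
$\ord_\rho(t_\rho-\omega_\rho)>0$. Hence $\tau_\rho-\omega_\rho q^d$ lowers no
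order, and it sends functions with $\ord_\rho\ge d$ to functions with
$\ord_\rho>d$. Take for $\pi$ the product of the operators
$(\tau_\rho-\omega_\rho q^d)/(1-\omega_\rho q^d)$ over all edges $\rho$ and all
$d\ge\ord_\rho\varphi$ with $|\omega_\rho q^d|\ge1$.
\end{proof}

For nonresonant $z$ we define $F(\varphi)=F(\pi\varphi)$, and
$\Psi=F/G$, for every $\varphi\in\cM$. This is independent of $\pi$, because
$F(\pi\varphi)=F(\pi'\pi\varphi)=F(\pi'\varphi)$. For a Laurent polynomial
$\varphi$ it is the meromorphic continuation of the series in its parameters
and argument.

We shall use two theorems of Cartan~\cite[Chs.~6 and 7]{H}. First, a
surjection of coherent analytic sheaves on $T$ is surjective on global
sections. Second, if holomorphic functions converge uniformly near a point
and their germs lie in a given ideal, then so does the germ of the limit. We
refer to the latter as the {\em closure theorem}.

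\section{A general multilateral transformation}\label{sec3}

Let $\cI$ be the sheaf of ideals on $T$ generated by all the $G_\nu$. It is
independent of $z$. It is coherent, since on a relatively compact set there
are only finitely many $G_\nu$ up to units. Let $\Theta(\cI)$ consist of the
elements of $\Theta$ that lie in $\cI$. By the closure theorem,
\[
V:=\{F(\varphi):\varphi\in\cM^{\rm s}\}\subseteq\Theta(\cI).
\]

The ideal is explicit. For $p\in T$ let $A_p$ be the set of $i$ such that
$c_ip^{\chi_i}=q^{m_i}$ for some integer $m_i$, and put
\[
J_p(\nu)=\{i\in A_p:m_i+\chi_i(\nu)\le0\}.
\]
In logarithmic coordinates centred at $p$, the function $G_\nu$ is a unit
times the product of linear forms $\prod_{i\in J_p(\nu)}\chi_i$. These
products generate $\cI_p$.

Choose $\xi\in P$ with $\xi(\rho)\ne0$ for all edges $\rho$. Let
$\cI_p^\xi$ be generated by the products $\prod_{i\in J}\chi_i$ for those $J$
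such that $\xi$ is unbounded below on $\{\nu:J_p(\nu)=J\}$. Put
\[
Q_p=\cI_p/\cI^\xi_p .
\]
We call $p$ a {\em vertex} if the $\chi_i$ with $i\in A_p$ span $P\otimes\R$.
Let $Z$ be a set of representatives for the finitely many vertices modulo
$q^L$. We shall see that each $Q_p$ has finite dimension.

Finally, call $f\in\Theta_z(\cI)$ {\em deformable} if $f=f_z$ for a family
$f_{z'}\in\Theta_{z'}(\cI)$, defined for $z'$ near $z$ and holomorphic in
$(x,z')$.

\begin{Theorem}[The span of the series]\label{main}
Let the parameters $a_j,b_j\in\C^*$ be arbitrary.
\begin{enumerate}
\item[(i)] For every $z$, the space $V$ consists exactly of the deformable
elements of $\Theta(\cI)$.
\item[(ii)] If $z$ is nonresonant, then
$V=\Theta(\cI)=\{F(\varphi):\varphi\in\C[T]\}$, and the natural map
$V\to\bigoplus_{p\in Z}Q_p$ is bijective. In particular,
\begin{equation}\label{count}
\dim V=\sum_{p\in Z}\dim Q_p .
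\end{equation}
\item[(iii)] If $z$ is nonresonant and $\varphi\in\cM$, then $F(\varphi)=0$
if and only if $\varphi\in\sum_\nu(1-\tau_\nu)\cM$.
\end{enumerate}
\end{Theorem}

The word ``deformable" cannot be omitted from (i). For a $_1\psi_1$ series
with $a_1=b_1$ and $z=1$ we have $V=0$, while $\Theta(\cI)$ contains
$\theta(a_1x)$.

Now let $W$ be a finite group of automorphisms of $L$, possibly trivial, which
permutes the pairs $(\chi_i,c_i)$ and fixes $\zeta$. Let $\epsilon$ be a
character of $W$. A superscript $\epsilon$ selects the functions with
$f(wx)=\epsilon(w)f(x)$. The map $F$ commutes with $W$. By averaging,
$V^\epsilon$ is the image of $(\cM^{\rm s})^\epsilon$. For nonresonant $z$ it
equals $\Theta(\cI)^\epsilon$ and is also the image of $\C[T]^\epsilon$.

\begin{Corollary}[The shortest Slater-type transformation]\label{transf}
Let $f_1,\dots,f_\kappa$ be a basis of $V^\epsilon$, and put
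$D(y_1,\dots,y_\kappa)=\det(f_l(y_m))$. For generic $x,y_1,\dots,y_\kappa\in T$,
\begin{multline}\label{slatergen}
\Psi(\varphi;x)=\frac{G(y_1)}{G(x)}\,
\frac{D(x,y_2,\dots,y_\kappa)}{D(y_1,y_2,\dots,y_\kappa)}\,\Psi(\varphi;y_1)\\
+\operatorname{idem}(y_1;y_2,\dots,y_\kappa)
\end{multline}
holds for all $\varphi\in(\cM^{\rm s})^\epsilon$, and for all
$\varphi\in\C[T]^\epsilon$ if $z$ is nonresonant. Here ``\/{\rm idem}" denotes
the sum of the terms obtained by exchanging $y_1$ with each other $y_m$.
No identity $\Psi(\varphi;x)=\sum_{m=1}^KC_m(x)\Psi(\varphi;y_m)$ with
$K<\kappa$, with fixed points $y_m$ and with $C_m$ independent of $\varphi$,
holds for either of these classes of insertions.
\end{Corollary}

\begin{proof}
The $f_l$ are independent, so $D\not\equiv0$, and \eqref{slatergen} is
Cramer's rule for $F(\varphi)\in V^\epsilon$. An identity with $K$ terms would
place all of $V^\epsilon$ in the span of the $K$ functions $GC_m$.
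\end{proof}

We call $\kappa=\dim V^\epsilon$ the {\em number of terms}. Of course,
\eqref{slatergen} remains true, with more terms, if $V^\epsilon$ is replaced by
a larger space such as $\Theta^\epsilon$.

\section{Expansions in unilateral series}\label{sec4}

In this section $z$ is nonresonant, and we prove Theorem~\ref{main}(ii). For
generic parameters, each nonzero $Q_p$ just records the value of $F(\varphi)$
at a point where the series is supported on a translated cone. So (ii)
generalizes Slater's expansion of an $_r\psi_r$ series in $r$ unilateral
series.

For $v\in L\otimes\R$, let $\cK_v$ be the sheaf of ideals generated by the
functions
\begin{equation}\label{gens}
\prod_{\chi_i(v)=0}(c_ix^{\chi_i}q^{\chi_i(\nu)};q)_\infty,\qquad\nu\in L,
\end{equation}
and put
\[
H_v=\prod_{\chi_i(v)<0}\theta(c_ix^{\chi_i}),\qquad \cI_v=H_v\cK_v .
\]
These depend only on the face containing $v$. The sheaves are coherent and
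stable under the $S_\nu$, and $\cI_0=\cI$.

Let $e\in L$, let $\varepsilon>0$ be small, and put
$H_{v,e}=H_{v+\varepsilon e}/H_v$. This is the product of the
$\theta(c_ix^{\chi_i})$ with $\chi_i(v)=0>\chi_i(e)$. At any point, $H_{v,e}$
times the generator of $\cK_{v+\varepsilon e}$ with index $\nu$ agrees, up to
a unit, with the generator of $\cK_v$ with index $\nu+ke$, for all large $k$.
Hence $\cI_{v+\varepsilon e}\subseteq\cI_v$. In other words,
\begin{equation}\label{incl}
\cI_{v'}\subseteq\cI_v\quad\text{if $v$ is in the closure of the face of $v'$.}
\end{equation}

\begin{Lemma}\label{local}
The $\cI^\xi_p$ are the stalks of $\cI^\xi:=\sum_{\xi(v)<0}\cI_v$. The space
$Q_p$ is finite-dimensional, and it vanishes unless $p$ is a vertex. For each
$p$ there are $\delta,C>0$ such that $\xi(\nu)\ge\delta|\nu|-C$ whenever
$G_\nu\notin\cI_p^\xi$.
\end{Lemma}

\begin{proof}
A face which meets $\{\xi<0\}$ contains some $e\in L$ with $\xi(e)<0$. By the
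observation above, with $v=0$, each generator of $\cI_e$ agrees at $p$, up to
a unit, with $G_{\nu+ke}$ for all large $k$. So it lies in $\cI^\xi_p$.

Conversely, the condition $J_p(\nu)=J$ defines a polyhedron. Its recession
cone is given by $\chi_i\le0$ for $i\in J$ and $\chi_i\ge0$ for
$i\in A_p\setminus J$. If $v$ is in this cone, then $G_\nu$ is, at $p$, a unit
times $H_v$ times \eqref{gens}, and so it lies in $\cI_v$. If $\xi$ is unbounded
below on the polyhedron, such a $v$ exists with $\xi(v)<0$. This proves the
first assertion.

If $G_\nu\notin\cI_p^\xi$, it follows that $\xi\ge0$ on the recession cone. The
cone is a union of closed faces and $\xi$ vanishes on no edge, so $\xi>0$ on it
away from the origin. As there are finitely many $J$, the inequality follows.
If $p$ is not a vertex, every recession cone contains a pair of edges
$\pm\rho$, so $Q_p=0$. Thus the coherent sheaf $\cI/\cI^\xi$ has discrete
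support, and its stalks have finite dimension.
\end{proof}

\begin{Proposition}\label{unique}
If $f\in\Theta$ lies in $\cI^\xi$, then $f=0$.
\end{Proposition}

\begin{proof}
Fix an inner product on $L\otimes\R$ and put $h(v)=-\xi(v)/|v|$. For each face
meeting $\{\xi<0\}$, choose a unit vector maximizing $h$ on its closure. List
the distinct vectors so obtained as $v_1,\dots,v_N$, with
$h(v_1)\ge\dots\ge h(v_N)>0$. Put $\cJ_k=\cI_{v_1}+\dots+\cI_{v_k}$ and
$\cJ_0=0$. By \eqref{incl} we have $\cJ_N=\cI^\xi$, and
\begin{equation}\label{higher}
\cI_{v'}\subseteq\cJ_{k-1}\qquad\text{whenever }h(v')>h(v_k).
\end{equation}
It suffices to show that $f\in\cJ_k$ implies $f\in\cJ_{k-1}$.

Write $v=v_k$, define the linear form $\eta(e)=\xi(e)+h(v)(e,v)$, and put
\[
\cB=\sum_{e\in L,\ \eta(e)<0}H_{v,e}\,\cK_{v+\varepsilon e}.
\]
We claim that
\begin{equation}\label{sandwich}
H_v\cB\subseteq\cJ_{k-1}\subseteq\cB .
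\end{equation}
The derivative of $h(v+\varepsilon e)$ at $\varepsilon=0$ is $-\eta(e)$, so the
first inclusion follows from \eqref{higher}. For the second, let $l<k$. Then
$\eta(v_l)=-h(v_l)+h(v)(v_l,v)<0$, so the face of $v_l$ contains some $e\in L$
with $\eta(e)<0$. Now $H_{v,e}$ divides $H_e$, and each generator of
$\cK_{v+\varepsilon e}$ divides the corresponding generator of $\cK_e$. Hence
$\cI_{v_l}=\cI_e\subseteq\cB$.

The ideal $\cB$ is generated by functions of those $x^{\chi_i}$ with
$\chi_i(v)=0$. This has two consequences. First, if $\rho$ is an edge in the
closure of the face of $v$, then $\cB$ is invariant under $x\mapsto xu^\rho$ for
all $u\in\C^*$. Second, $H_v$ is not a zero divisor modulo $\cB$. Indeed, $H_v$
is locally a unit times a product of linear forms $\chi_i$ with
$\chi_i(v)\ne0$. Any one of them may be taken as the last coordinate, the
other coordinates being linear forms that vanish on $v$. The generators of
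$\cB$ do not involve this last coordinate.

By Cartan's theorem, $f=H_vg+f'$ with $g$ holomorphic on $T$ and
$f'\in\cJ_{k-1}\subseteq\cB$. If $\beta_j(\rho)>0$, then $H_v$ contains the
factor $\theta(a_jx^{\beta_j})$. If $\beta_j(\rho)<0$, it contains
$\theta(b_jx^{\beta_j})$. All its other factors are invariant under
$x\mapsto xq^\rho$. The quasi-periodicity of $\theta$ therefore gives
$S_\rho H_v=\omega_\rho H_v$. Since $S_\rho f=f$, we find
\[
H_v(x)\bigl(\omega_\rho g(xq^\rho)-g(x)\bigr)\in\cB,
\qquad\text{hence}\qquad \omega_\rho g(xq^\rho)-g(x)\in\cB .
\]
Expand $g=\sum_{d\in\Z}g_d$ with $g_d(xu^\rho)=u^dg_d(x)$. Integrating over
$|u|=1$ and using the closure theorem, we obtain
$(\omega_\rho q^d-1)g_d\in\cB$. By nonresonance each $g_d$ lies in $\cB$, and
therefore so does $g$. Now \eqref{sandwich} gives $f\in\cJ_{k-1}$.
\end{proof}

\begin{Proposition}\label{onto}
The map $\C[T]\to\bigoplus_{p\in Z}Q_p$ induced by $F$ is surjective.
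\end{Proposition}

\begin{proof}
Suppose that a nonzero functional $\lambda=(\lambda_p)$ annihilates the image.
The ideals $\cI_p$ and $\cI_p^\xi$ are homogeneous and agree in high degrees.
So each $\lambda_p$ is a combination of derivatives at $p$, of order at most
$N$, say. For $y=pq^\nu$ put
\[
\lambda^y(\varphi)=\lambda_p\bigl(\varphi(xq^\nu)G_\nu(x)\bigr),
\qquad\varphi\in\C[T].
\]
This depends only on the $N$-jet of $\varphi$ at $y$. Let $Y$ be the set of
$y$ with $\lambda^y\ne0$. It is nonempty, because the $G_\nu$ generate
$\cI_p$. By Lemma~\ref{local}, $|y^\xi|\le C|q|^{\delta|\nu|}$ on $Y$. For fixed
$\varphi_0\in\C[T]$, the bound \eqref{est} and Cauchy's estimates give
constants $C,R$ with
\begin{equation}\label{dom}
|\lambda^y(x^{k\xi}\varphi_0)|\le Ck^N|y^\xi|^kR^{|\nu|},\qquad k\ge1 .
\end{equation}
So $\sum_y\lambda^y(x^{k\xi}\varphi_0)$ converges absolutely for large $k$. Its
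value is unchanged if we apply the operator $\pi$ of Lemma~\ref{conv} to the
insertion, since $\pi$ is a combination of shifts with coefficient sum $1$.
Hence it equals $\lambda(F(x^{k\xi}\varphi_0))=0$.

Choose $y_0\in Y$ with $|y_0^\xi|$ maximal. Only finitely many points of $Y$
attain this maximum. Choose $\varphi_0$ with zero $N$-jet at the others, and
vanishing at $y_0$ to the highest order compatible with
$\lambda^{y_0}(\varphi_0)\ne0$. Then
$\lambda^{y_0}(x^{k\xi}\varphi_0)=y_0^{k\xi}\lambda^{y_0}(\varphi_0)$. By
\eqref{dom} and dominated convergence,
\[
0=y_0^{-k\xi}\sum_{y\in Y}\lambda^y(x^{k\xi}\varphi_0)
\longrightarrow\lambda^{y_0}(\varphi_0)\qquad(k\to\infty),
\]
which is a contradiction.
\end{proof}

We have $F(\C[T])\subseteq V\subseteq\Theta(\cI)$. The map from $\Theta(\cI)$ to
$\bigoplus Q_p$ is injective by Lemma~\ref{local} and
Proposition~\ref{unique}, and it is already surjective on $F(\C[T])$. This
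proves Theorem~\ref{main}(ii).

\begin{Corollary}\label{maximal}
For nonresonant $z$, we have $\dim V=\det B$ if and only if the $G_\nu$ have
no common zero. A common zero can exist only if there are integers $n_i\ge0$,
not all zero, with $\sum n_i\chi_i=0$ and $\prod c_i^{n_i}\in q^\Z$.
\end{Corollary}

\begin{proof}
Without a common zero, $\Theta(\cI)=\Theta$. Suppose that $p$ is a common
zero. If $p$ is not a vertex, some edge $\rho$ is annihilated by all $\chi_i$
with $i\in A_p$. Every $pu^\rho$ is then a common zero, and a suitable $u$
increases the rank of these forms. So we may assume that $p$ is a vertex, and
choose $\xi$ in the cone generated by $\{\chi_i:i\in A_p\}$. Then $H_v(p)=0$
whenever $\xi(v)<0$.

Replace each $c_i$ by $c_iq^m$, keeping $\zeta$ fixed. This preserves
$\Theta$, nonresonance and the zeros of the $H_v$. For large $m$ the new
$G_\nu$ have no common zero, since $G^{[m]}\to1$ on a compact fundamental
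domain. Theorem~\ref{main}(ii) for the new parameters yields $f\in\Theta$ with
$f(p)\ne0$. So $\Theta(\cI)\ne\Theta$ for the original ones.

Finally, if there is no relation of the stated kind, then for each $p$
Gordan's theorem gives $e\in L$ with $\chi_i(e)>0$ for all $i\in A_p$. Thus
$G_{ke}(p)\ne0$ for large $k$.
\end{proof}

\section{Resonant arguments and telescoping}\label{sec5}

We now let $z$ be arbitrary and prove parts (i) and (iii) of
Theorem~\ref{main}. Elements of $V$ are deformable, since summability is an
open condition on $z$. The task is to prove the converse.

Let $X$ be a smooth projective toric compactification of $T$ whose fan
subdivides the faces. In this section $\rho$ denotes the primitive generator
of any ray of this fan, and $D_\rho$ is the corresponding divisor. Then
$\ord_\rho$ is the order of vanishing along $D_\rho$. The action of $q^L$
extends to $X$, and $q^\rho$ fixes $D_\rho$ pointwise.

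Let $\cF$ be the algebraic sheaf of those rational functions $\varphi$ on $X$
which, on $T$, lie locally in the module generated by the $t_\nu$, and which
satisfy $|\omega_\rho q^{\ord_\rho\varphi}|<1$ along each $D_\rho$. It is
$L$-equivariant through the $\tau_\nu$, and $H^0(X,\cF)=\cM^{\rm s}$ by
Lemma~\ref{conv}(a). Define $\mathcal N_m$ in the same way, with the single
generator $G^{[m]}/G$ in place of the $t_\nu$. This is an invertible sheaf,
generated locally by functions $x^\mu G^{[m]}/G$. The sheaf $\cF$ is the
increasing union of the coherent sheaves $\cF\cap\mathcal N_m$.

Let $\Lambda$ be the ring of germs at $z$ of holomorphic functions of
$z'\in\hat T$. Pull $\cF$ back to an analytic sheaf on $X\times\hat T$, and let
$\cG$ be its sheaf-theoretic restriction to $X\times\{z\}$. We let $L$ act on
$\cG$ by the operators $\tau_\nu$ formed with $z'$ instead of $z$. Higher direct
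images of coherent sheaves under proper maps commute with
analytification~\cite[Exp.~XII, Th.~4.2]{SGA}, and cohomology on a compact
space commutes with direct limits. Hence
\begin{equation}\label{gaga}
H^i(X,\cG)=H^i(X,\cF)\otimes_\C\Lambda .
\end{equation}

Let $\mathcal C^\bullet$ be the Godement resolution of $\cG$, and let
$K_\bullet$ be the Koszul resolution of $\C$ over $\C[L]$. For an $L$-stable
locally closed set $Y\subseteq X$, let $\HH^*(Y)$ be the cohomology of the
total complex of
$K_\bullet\otimes_{\C[L]}\Gamma_c(Y,\mathcal C^\bullet|_Y)$. There is a
convergent spectral sequence
\begin{equation}\label{ss}
H_j\bigl(L,H^i_c(Y,\cG)\bigr)\Longrightarrow\HH^{i-j}(Y),
\end{equation}
and a long exact sequence for each $L$-stable closed subset of $Y$ and its
complement. We compute in four steps.

\smallskip
{\em Step 1: the boundary contributes nothing.}
Let $p\in D_\rho$. We claim that $1-\tau_\rho$ is bijective on the stalk
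$\cG_p$. Let $\gamma=x^\mu G^{[m]}/G$ generate $\mathcal N_m$ at $p$. The
quotient $\tau_\rho\gamma/\gamma$ is a constant multiple of
$t_\rho$, formed with shifted parameters. It involves only those
$x^{\beta_j}$ with $\beta_j(\rho)\ne0$, and for each of these either
$x^{\beta_j}$ or its inverse is holomorphic and zero at $p$. So the quotient
is holomorphic at $(p,z)$. Its value there is
$\omega_\rho q^{\ord_\rho\gamma}$, which has modulus less than $1$.

In a toric chart, $q^\rho$ multiplies the coordinate defining $D_\rho$ by $q$
and fixes the others. Thus, on all small polydiscs about $(p,z)$, the operator
$\tau_\rho$ is a strict contraction for the norm $\|g\gamma\|=\sup|g|$.
Therefore $1-\tau_\rho$ is injective, and $\sum_{k\ge0}\tau_\rho^k$ inverts it.
By the closure theorem, this inverse preserves the $\tau_\rho$-stable submodule
generated by $\cF\cap\mathcal N_m$. Taking the union over $m$ proves the claim.

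Hence $1-\tau_\rho$ is invertible on $H^i_c(Y,\cG)$ for each torus orbit
$Y\subseteq D_\rho$. It also acts as zero on the homology of $L$ with any
coefficients. So $\HH^*(Y)=0$ by \eqref{ss}. The long exact sequences now
show that the natural map $\HH^0(T)\to\HH^0(X)$ is an isomorphism.

\smallskip
{\em Step 2: the compact variety.}
Make $\Lambda$ a $\C[L]$-module by letting $\nu$ act as $(z/z')^\nu$. It is
flat, being the analytic local ring of a point of $\operatorname{Spec}\C[L]$.
By \eqref{gaga},
\[
H_j\bigl(L,H^i(X,\cG)\bigr)=\operatorname{Tor}_j^{\C[L]}\bigl(H^i(X,\cF),\Lambda\bigr),
\]
and this vanishes for $j>0$. Thus
$\HH^0(X)=\cM^{\rm s}\otimes_{\C[L]}\Lambda$.

\smallskip
{\em Step 3: the torus.}
The group $q^L$ acts freely and properly on $T$, with compact quotient.
Sections of $\mathcal C^i$ are arbitrary families of germs of some sheaf. So
$\Gamma_c(T,\mathcal C^i)$ is the direct sum of the translates of its part over
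a fundamental domain. Its higher $L$-homology therefore vanishes, and
summation over $L$ identifies its coinvariants with
$\Gamma(T,\mathcal C^i)^L$. Consequently $\HH^0(T)=\Gamma(T,\cG)^L$.

Multiplication by $G$ identifies this with the $\Lambda$-module $\mathcal E$
of germs of holomorphic families $f_{z'}\in\Theta_{z'}(\cI)$. Here the closure
theorem, applied to the Taylor expansion in $z'$, shows that such a family lies
in the ideal generated by $\cI$ on $T\times\hat T$. We have obtained an
isomorphism of $\Lambda$-modules
\begin{equation}\label{iota}
\iota:\mathcal E\longrightarrow\cM^{\rm s}\otimes_{\C[L]}\Lambda .
\end{equation}

\smallskip
{\em Step 4: evaluation.}
Fix $x\in T$. Let $\mathcal S$ be the sheaf on $X$ whose sections over $U$ are
the functions on $U\cap xq^L$ that are absolutely summable on compact subsets
of $U$. Send a section $\varphi$ of $\cG$ to the function
$xq^\nu\mapsto S_\nu(\varphi G)(x)$, taken at $z'=z$. This defines an
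equivariant map $\cG\to\mathcal S$. Indeed, near a boundary point $\varphi$ is a
bounded function times a generator $\gamma$ as in Step 1. The relevant $\nu$ lie
within bounded distance of the cone spanned by those $\rho$ for which $D_\rho$
contains the point. So \eqref{est} gives summability.

The sheaf $\mathcal S$ is fine. Its groups $\HH^0(T)$ and $\HH^0(X)$ are the
coinvariants of the finitely supported and of the summable functions on
$xq^L$, and taking the total sum is compatible with the map between them.
Compose this with the maps induced by $\cG\to\mathcal S$. By Step 3,
$f\in\mathcal E$ is sent to $f_z(x)$. By Step 2, $\varphi\otimes g$ is sent to
$g(z)F(\varphi)(x)$. By naturality,
\[
\iota(f)=\sum_k\varphi_k\otimes g_k\qquad\text{implies}\qquad
f_z(x)=\sum_kg_k(z)F(\varphi_k)(x).
\]
As $x$ is arbitrary, $f_z\in V$. This proves Theorem~\ref{main}(i).

\medskip
For (iii), let $z$ be nonresonant. Then so are all nearby $z'$, and by
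\eqref{count} the dimension of $\Theta_{z'}(\cI)$ is constant. Summable
insertions whose series form a basis at $z$ thus give a basis at each nearby
$z'$. By Cramer's rule they give a basis of $\mathcal E$ over $\Lambda$.
Reducing \eqref{iota} modulo the maximal ideal of $\Lambda$, we see that the
first space in
\[
\cM^{\rm s}\Big/\sum_\nu(1-\tau_\nu)\cM^{\rm s}\longrightarrow
\cM\Big/\sum_\nu(1-\tau_\nu)\cM\overset{F}{\longrightarrow}V
\]
has dimension $\dim V$. Both maps are surjective, the first by
Lemma~\ref{conv}(b). So both are bijective, which completes the proof of
Theorem~\ref{main}.

\section{Very-well-poised series on root systems}\label{sec6}

Let $R$ be an irreducible reduced root system, with coroot lattice $L$, weight
lattice $P$, Weyl group $W$ and highest root $\alpha_0$. Let $\varrho$ be half
the sum of the positive roots, and let
$\Delta=x^\varrho\prod_{\alpha>0}(1-x^{-\alpha})$. Take any $W$-stable list of
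pairs $(\chi_i,c_i)$ as in Section~\ref{sec2}, with $\zeta=1$ and
$\epsilon=\det$. The alternating Laurent polynomials are the products
$\Delta\psi$ with $\psi$ invariant. Since $B$ commutes with $W$, there is a
number $k>0$ with $B\alpha_0^\vee=k\alpha_0$. Let $P_k$ be the set of strictly
dominant weights $\lambda$ with $\lambda(\alpha_0^\vee)<k$.

\begin{Corollary}[Slater's transformation on an arbitrary root system]
\label{roots}
Formula \eqref{slatergen} holds with $|P_k|$ terms and with the functions
\[
f_\lambda(x)=\sum_{w\in W}\det(w)\sum_{\nu\in L}
q^{(w\lambda)(\nu)+(B\nu)(\nu)/2}\,x^{w\lambda+B\nu},\qquad\lambda\in P_k .
\]
If $z$ is nonresonant, the least possible number of terms is the dimension of
the space of linear combinations of the $f_\lambda$ that lie in $\cI$. It
equals $|P_k|$ if, in addition, the $G_\nu$ have no common zero.
\end{Corollary}

\begin{proof}
The functions $q^{\mu(B^{-1}\mu)/2}\vartheta_\mu$ depend only on $\mu$ modulo
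$BL$, and $W$ permutes them. The group $W\ltimes BL$ is an affine reflection
group, and $P_k$ is the set of weights in its open fundamental alcove. A
weight on a wall is fixed by a reflection, so its alternating sum vanishes.
Hence the $f_\lambda$ form a basis of $\Theta^{\det}$. Now apply
Theorem~\ref{main}(ii) and Corollary~\ref{transf}.
\end{proof}

For example, take the pairs $(\alpha,q/a_l)$ with $\alpha\in R$ and
$1\le l\le m$. Then $\Psi(\Delta\psi;x)/\Delta(x)$ is
\[
\sum_{\nu\in L}\psi(xq^\nu)
\left(\frac{q^{m-1}}{a_1^2\cdots a_m^2}\right)^{\varrho(\nu)}
\prod_{\alpha>0}\left(\frac{1-x^\alpha q^{\alpha(\nu)}}{1-x^\alpha}
\prod_{l=1}^m\frac{(a_lx^\alpha;q)_{\alpha(\nu)}}
{(qx^\alpha/a_l;q)_{\alpha(\nu)}}\right),
\]
and $k=mh^\vee$, where $h^\vee$ is the dual Coxeter number. Suppose that
$q,a_1,\dots,a_m$ are multiplicatively independent. Then $z$ is nonresonant, and
there is no common zero by Corollary~\ref{maximal}. So the number of terms is
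exactly the number of dominant weights $\lambda$ with
$\lambda(\alpha_0^\vee)\le(m-1)h^\vee$. For $m=1$ this number is $1$, in
agreement with the product formulae of Aomoto~\cite{A2} and Macdonald~\cite{M}.

\section{Transformations of Chu--Gasper--Karlsson--Minton-type}\label{sec7}

Let first $n=1$ and $\beta_j=1$ for all $j$. If we use the whole of $\Theta$,
the coefficient of $G(y_1)\Psi(\varphi;y_1)/G(x)$ in \eqref{slatergen} is
\[
\frac{\theta(za_1\cdots a_r\,xy_2\cdots y_r)}
{\theta(za_1\cdots a_r\,y_1y_2\cdots y_r)}
\prod_{l=2}^r\frac{\theta(x/y_l)}{\theta(y_1/y_l)} .
\]
With $x=1$, $y_l=q/c_l$ (where the $c_l$ now denote Slater's free parameters)
and $\varphi=\prod_i(h_ix;q)_{m_i}$, this is \cite[Prop.~8.1]{S}. The
well-poised formulae \cite[Props.~8.4 and 8.5]{S} correspond to $b_j=q/a_j$ and
$W=\{\pm1\}$, with $\zeta=-1$ and even insertions, or $\zeta=1$ and odd
insertions. The next result shows that, in the general and very-well-poised
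cases, nothing but Karlsson--Minton pairs can shorten the formula.

\begin{Corollary}\label{one}
{\rm(a)} Let $s$ be the largest number of disjoint pairs $(a_i,b_j)$ with
$a_i/b_j\in\{1,q,q^2,\dots\}$. If neither $z$ nor
$b_1\cdots b_r/a_1\cdots a_rz$ lies in $q^\Z$, the number of terms for the
$_r\psi_r$ series is exactly $r-s$.

{\rm(b)} Consider the very-well-poised $_{2r}\psi_{2r}$ series, $r\ge3$, given
by $b_j=q/a_j$ for $1\le j\le2r-2$, $\zeta=1$ and odd insertions. Let $s$ be
the largest number of disjoint pairs $\{i,j\}$, $i\ne j$, with
$a_ia_j\in\{q,q^2,\dots\}$. If $a_1\cdots a_{2r-2}\notin q^\Z$, the number of
terms is exactly $r-2-s$.
\end{Corollary}

\begin{proof}
The ideal $\cI_p$ consists of the germs vanishing to order
$e_p=\min_\nu|J_p(\nu)|$. The index of a parameter $b_j$ with $b_jp\in q^\Z$
belongs to $J_p(\nu)$ for $\nu$ in a left half-line. That of a parameter $a_i$
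with $a_ip\in q^\Z$ does so for $\nu$ in a right half-line. The two half-lines
cover $\Z$ exactly when $(a_i,b_j)$ is a Karlsson--Minton pair. So every
$J_p(\nu)$ meets all such pairs at $p$. Conversely, a set meeting all these
pairs contains some $J_p(\nu)$, as pairwise intersecting half-lines have a
common point. By K\"onig's theorem, $e_p$ is the largest number of disjoint
pairs at $p$. For $\xi=1$ we get $\dim Q_p=\#\{j:b_jp\in q^\Z\}-e_p$, and (a)
follows from \eqref{count}.

In (b), the odd elements of $\Theta$ are $x^{-1}\theta(x^2)$ times even theta
functions. The latter correspond to binary forms of degree $r-3$ on the
projective line $(\C^*/q^\Z)/W$. Membership in $\cI$ imposes a zero of order
$e_p$ at the image of $p$ if $p^2\notin q^\Z$, and of order
$\lfloor e_p/2\rfloor$ otherwise. In the first case $e_p$ already counts disjoint
pairs $\{i,j\}$. In the second, renumber the $a_j$ with $a_jp\in q^\Z$ by
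increasing modulus. Then $e_p\ge e$ if and only if there are at least $e$ of
them and $|a_ia_{e+1-i}|\le|q|$ for all $i\le e$. For $e=2d$ this is also the
condition for $d$ disjoint pairs $\{i,j\}$ to exist. So the orders add up to
$s$. Finally $s\le r-2$, because $a_1\cdots a_{2r-2}\notin q^\Z$.
\end{proof}

In several variables the number of terms can drop although no
Karlsson--Minton pair is present. Consider
\begin{equation}\label{double}
\Psi(\varphi;x)=\sum_{k_1+k_2+k_3=0}\varphi(xq^k)\prod_{j=1}^3
\frac{(a_jx_j;q)_{k_j}}{(b_jx_j;q)_{k_j}}\,z_j^{k_j},\qquad x_1x_2x_3=1 .
\end{equation}
Here $\det B=3$, and nonresonance means that $z_ib_j/z_ja_j\notin q^\Z$ for
$i\ne j$.

\begin{Corollary}[A one-term transformation for a double series]
Let $z$ be nonresonant, let $a_j/b_j\notin q^\Z$ for all $j$, and suppose that
\[
a_1a_2a_3\in\{q,q^2,q^3,\dots\},\qquad b_1b_2b_3\in\{q^2,q,1,\dots\}.
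\]
Then the number of terms for \eqref{double} is $1$. Explicitly, let
$K(x;u)=\prod_j\theta(ua_jz_jx_j)$, choose $p\in T$ with all $b_jp_j\in q^\Z$,
and put
\[
f(x)=\frac{K(x;1/z_1)}{K(p;1/z_1)}-\frac{K(x;1/z_2)}{K(p;1/z_2)}.
\]
If $z_1/z_2\notin q^\Z$, then $G(x)\Psi(\varphi;x)/f(x)$ is independent of $x$
for every Laurent polynomial $\varphi$.
\end{Corollary}

\begin{proof}
At $p$, the three inequalities $m_j+k_j\ge1$ cannot hold together, since
$m_1+m_2+m_3\le2$, but any two of them can. So $\cI_p$ is the maximal ideal. The
same is true at a point $p'$ with all $a_jp'_j\in q^\Z$. At points outside these
two orbits, the forms $\chi_i$ that occur satisfy no positive relation, so $\cI$
is the unit ideal there.

Each $K(\cdot\,;u)$ lies in $\Theta$. By the hypotheses, $K(\cdot\,;1/z_j)$
vanishes at $p'$ but not at $p$, and $K(\cdot\,;b_1/a_1z_1)$ vanishes at $p$ but
not at $p'$. So $\dim\Theta(\cI)=3-2=1$, and $f\in\Theta(\cI)$. If
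$z_1/z_2\notin q^\Z$, the two terms of $f$ have different divisors, so $f\ne0$.
\end{proof}

We end with the Jackson integral of Selberg type on $A_n$ studied in
\cite{IN2}. Here $L=\Z^n$, with coordinate forms $\varepsilon_i$, the group $W$ is
the symmetric group, $\epsilon=\det$, and
$\zeta^\nu=\zeta_0^{\nu_1+\dots+\nu_n}$. The pairs $(\chi_i,c_i)$ are those of
\[
G(x)=\prod_{i=1}^n\prod_{l=1}^s(b_lx_i,q/a_lx_i;q)_\infty
\prod_{i\ne j}(qx_i/tx_j;q)_\infty .
\]
For generic parameters the number of terms is $\binom{n+s-1}n$, by \cite{IN2}.

\begin{Corollary}\label{selberg}
Suppose that $t^d=q^e$, where $e\ge1$ and $d\ge2$ is the order of $t$ in
$\C^*/q^\Z$. If the $a_l$, the $b_l$ and $\zeta_0$ are generic, the number of
terms is the coefficient of $u^n$ in $(1+u+\dots+u^{d-1})^s$.
\end{Corollary}

\begin{proof}
The edges are the indicator vectors of nonempty sets of coordinates and their
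negatives. So a generic $\zeta_0$ is nonresonant, and we may take
$\xi=\varepsilon_1+\dots+\varepsilon_n$. As in \cite{IN2}, for $y\in(\C^*)^s$ and
nonnegative integers $\mu_l$ with sum $n$, let $y_\mu\in T$ be the concatenation
of the strings $(y_l,y_lt,\dots,y_lt^{\mu_l-1})$. We must show that $\kappa$ is
the number of $\mu$ with all $\mu_l<d$.

Each $f\in\Theta^{\det}$ equals $g\prod_{i<j}x_i\theta(x_j/x_i)$, where $g$ is a
symmetric theta function of degree $s$ in each variable. For generic $y$, such a
$g$ vanishes if all $g(y_\mu)$ do. Indeed, induction on $n$, with $y_l$ replaced by
$y_lt$, gives $g(y_l,x_2,\dots,x_n)=0$ for each $l$, and a theta function of
degree $s$ with $s$ generic zeros is zero.

If $n\ge d$, consider the locus $x_{i+1}=tx_i$, $1\le i<d$. On it, the $d$
quantities $qx_{i+1}/tx_i$ and $qx_1/tx_d$ are powers of $q$ whose exponents add
up to $d-e<d$, while the corresponding linear forms add up to $0$. So all $G_\nu$
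vanish there. The product $\prod_{i<j}\theta(x_j/x_i)$ does not vanish
identically on this irreducible locus. Hence, for $f\in V^{\det}$, we have
$g(y_\mu)=0$ as soon as some $\mu_l\ge d$. This gives the upper bound.

For the lower bound take $y_l=1/b_l$ and $p=y_\mu$ with all $\mu_l<d$. The forms
$\chi_i$ with $i\in A_p$ are $\varepsilon_j$ at the start of each string and
$\varepsilon_{j+1}-\varepsilon_j$ along it. They are a basis of $P$ in which $\xi$
has positive coordinates. So $\cI_p$ is the unit ideal, $\cI_p^\xi$ is the maximal
ideal, and the class of $f$ in $Q_p$ is the value $f(p)$. The same holds at all
permutations of these points, and all of them are distinct modulo $q^L$. By
Theorem~\ref{main}(ii), the values of $f\in V$ at these points can be prescribed
freely. Antisymmetrizing gives the lower bound.
\end{proof}

\end{document}
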